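# Concentration of the mutual information in data with log-concave distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,Y)$ have a log-concave density, let $I$ be its mutual information, and let $n$ be the smaller of the two dimensions. We show that the information density of the pair has variance at most $CI\log(1+n/I)$ and satisfies a Bernstein inequality. Up to a logarithm, its fluctuations are therefore governed by the amount of information rather than by the dimension. The logarithm is removed for additive channels in which the signal or the noise is Gaussian, and for the log-likelihood ratio of any log-concave law to its Gaussian approximation.

## 1. Introduction

Consider random vectors $X$ in $\mathbb R^m$ and $Y$ in $\mathbb R^n$, where $n\le m$, with joint density $f$ and marginal densities $f_X,f_Y$. Their information density and mutual information are
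$$i(X,Y)=\log\frac{f(X,Y)}{f_X(X)f_Y(Y)},\qquad I=I(X;Y)=\mathbf E\,i(X,Y).$$
The information density plays the role in data transmission that $-\log f_X(X)$ plays in data compression. To send about $I$ nats through the channel from $X$ to $Y$ by random coding, one needs $i/I$ to be close to $1$ with high probability. This property is called *information stability*.

For a Gaussian pair with canonical correlations $\rho_j$, one has $I=-\frac12\sum\log(1-\rho_j^2)$ and $\operatorname{Var}(i)=\sum\rho_j^2\le2I$. Hence Gaussian pairs are information stable as soon as $I\to\infty$, with no assumption of stationarity or ergodicity. This goes back to Pinsker [17]; see also Cover and Pombra [8].

Is convexity alone responsible for this phenomenon? Bobkov and Madiman [3] proved that $-\log f$ fluctuates on a scale of at most $\sqrt N$ for any log-concave density $f$ on $\mathbb R^N$. The optimal variance bound $N$ is due to Nguyen and to Wang; see [10], which also gives sharp deviation bounds. Applying these results to $f$, $f_X$ and $f_Y$ separately, as in [12, Corollary 7], gives $\operatorname{Var}(i)\le C(m+n)$. This yields information stability only when $I\gg\sqrt{m+n}$. The dimension-free bounds of [12] need exp-concave potentials, which excludes even Gaussian laws.

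Each of the three logarithms in $i$ may really fluctuate on the scale $\sqrt n$. Our main result says that their fluctuations cancel when $I$ is small. Throughout, $C$ denotes universal constants, and we exclude the trivial case $I=0$.

**Theorem 1.1.** *If $(X,Y)$ has a log-concave density on $\mathbb R^m\times\mathbb R^n$, then*
$$\operatorname{Var}\,i(X,Y)\le C\,I\log\Big(1+\frac nI\Big).$$

There is a corresponding deviation inequality.

**Theorem 1.2.** *In the same setting, put $v=I\log(1+n/I)$ and $L=\log(e+n/I)$. For all $t>0$,*
$$\mathbf P\big\{|i(X,Y)-I|>C(\sqrt{vt}+Lt)\big\}\le2e^{-t}.$$

Since $v\le n$, these theorems contain the main results of [3], apart from the constants. Indeed, let $X=Y+\varepsilon U$ with $U$ independent and uniform on a cube. Then $i$ differs from $-\log f_X(X)$ by a constant, and one lets $\varepsilon\to0$.

Gaussian pairs with equal correlations have $\operatorname{Var}(i)=n(1-e^{-2I/n})$, which is of order $\min(I,n)$. So Theorem 1.1 has the right order when $I\ge cn$, and is optimal up to the logarithm otherwise. We expect that $\operatorname{Var}(i)\le CI$ always holds, but we have not proved this. We do obtain dimension-free bounds in two basic situations.

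**Theorem 1.3.** *Let $Y=X+Z$, where $X$ and $Z$ are independent with log-concave densities on $\mathbb R^n$, and at least one of them is Gaussian. Then $\operatorname{Var}\,i(X,Y)\le18I$, and for all $t>0$,*
$$\mathbf P\big\{|i(X,Y)-I|>6\sqrt{It}+12t\big\}\le2e^{-t}.$$

**Theorem 1.4.** *Let $Y$ have a log-concave density $f$ on $\mathbb R^n$, and let $\gamma$ be the Gaussian density with the same mean and covariance. Then*
$$\operatorname{Var}\Big(\log\frac{f(Y)}{\gamma(Y)}\Big)\le C\,\mathbf E\log\frac{f(Y)}{\gamma(Y)}.$$

Theorem 1.1, and Theorem 1.2 with $t=2\log k$ and the Borel–Cantelli lemma, give a Shannon–McMillan–Breiman theorem for mutual information. It applies even when the information rate is zero or does not exist.

**Corollary 1.5.** *Let $(X^{(k)},Y^{(k)})$ be pairs with log-concave densities, defined on one probability space, with $\dim Y^{(k)}\le k$. Let $i_k$ and $I_k$ be their information densities and mutual informations. If $I_k/\log k\to\infty$, then $i_k/I_k\to1$ in $L^2$. If $I_k/\log^2k\to\infty$, the convergence is also almost sure.*

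The idea of the proof is to show that mutual information changes little when the log-concave law is replaced by any law at small relative entropy from it. We add Gaussian noise to $Y$ and express information through conditional expectations of the noise. A triangular transport map couples the two systems so that the noises are close and the conditioning $\sigma$-fields coincide. Different orderings of the variables then control different parts of the information.

Section 2 reduces concentration to this stability property, and Section 3 gives the transport inequality. Section 4 contains the main estimates. Section 5 bounds the entropy gained from a small noise, and Sections 6 and 7 finish the proofs.

## 2. Change of measure

Let $U$ have a log-concave density. Call $U'$ a *perturbation* of $U$ if its law has a bounded density $r$ with respect to the law of $U$. Its *cost* is the relative entropy $H=\mathbf E\log r(U')$. A perturbation need not be log-concave, but it has a bounded density and finite moments. Hence its differential entropy $h(U')$ is finite, as are those of its marginals.

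Taking marginals preserves log-concavity and does not increase the cost. Adjoining an independent Gaussian vector, or applying an invertible linear map, leaves the cost unchanged. A prime will always mark a quantity computed for the perturbation, and $\|\cdot\|$ denotes the $L^2$ norm.

The following lemma is a form of Marton's argument [14].

**Lemma 2.1.** *Let $\xi(U)$ be integrable, and suppose that $|\mathbf E\xi(U')-\mathbf E\xi(U)|\le a\sqrt H+bH$ for every perturbation. Then $\operatorname{Var}\xi(U)\le a^2/2$ and*
$$\mathbf P\{|\xi(U)-\mathbf E\xi(U)|>a\sqrt t+bt\}\le2e^{-t},\qquad t>0.$$

*Proof.* Take $r=1+\varepsilon\varphi$ with $\varphi$ bounded and centered. Then $H=\varepsilon^2\|\varphi\|^2/2+O(\varepsilon^3)$. Letting $\varepsilon\to0$ gives $|\mathbf E\xi\varphi|\le a\|\varphi\|/\sqrt2$, which is the variance bound.

If the event $\{\xi-\mathbf E\xi>a\sqrt t+bt\}$ had probability at least $e^{-t}$, conditioning on it would give a perturbation of cost at most $t$ that violates the hypothesis. The lower tail is treated in the same way. ∎

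For a perturbation $(X',Y')$ of $(X,Y)$, let $H_X,H_Y\in[0,H]$ be the costs of its marginals, and let $I'=I(X';Y')$. Expanding the logarithms gives $\mathbf E\,i(X',Y')=I'-H+H_X+H_Y$. Therefore
$$|\mathbf E\,i(X',Y')-I'|\le H.\tag{2.1}$$

## 3. Triangular transport

Transport inequalities for the Knothe map [13] go back to Talagrand [19] and to Bogachev, Kolesnikov and Medvedev [4]; see [6] for the Brenier map. Their compatibility with filtrations is emphasized in [1]. We prove the version we need, in which uniform convexity is assumed in only some of the coordinates.

**Lemma 3.1.** *Let $U$ have density $e^{-\Phi}$ on $\mathbb R^N$. Suppose that $\Phi(u)-|Qu|^2/2$ is convex, with values in $(-\infty,\infty]$, where $Q$ is a coordinate projection, possibly zero. Then any perturbation of cost $H$ can be realized as $U'=T(U)$ so that:*

(a) *$\sigma(U_1,\dots,U_j)=\sigma(U'_1,\dots,U'_j)$ up to null sets, for every $j$;*

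(b) *with $\lambda_j=\partial_jT_j(U)$,*
$$\tfrac12\|Q(U'-U)\|^2+\sum_j\mathbf E(\lambda_j-1-\log\lambda_j)\le H.$$

*Proof.* Let $T$ be the Knothe map. Thus $T_j(u_1,\dots,u_{j-1},\cdot)$ is the increasing map from the conditional law of $U_j$ given $u_1,\dots,u_{j-1}$ to the conditional law of $U'_j$ given $T_1,\dots,T_{j-1}$. These laws have no atoms, so the maps are almost surely invertible. This proves (a).

Differentiating the identity between the conditional distribution functions gives, almost surely,
$$p(U_j\mid U_{<j})=p'(U_j'\mid U'_{<j})\,\lambda_j,\tag{3.1}$$
where $p,p'$ denote conditional densities. Hence
$$\Phi(U)-\Phi(U')=-\log r(U')-\sum_j\log\lambda_j.\tag{3.2}$$

For $0<\theta<1$, put $T_\theta=(1-\theta)\,\mathrm{id}+\theta T$. On the line, $\int g(S)\,\frac{dS}{du}\,du\le\int g$ whenever $g\ge0$ and $S$ is increasing. Applying this in the variables $u_N,\dots,u_1$ in turn gives
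$$\mathbf E\Big[e^{\Phi(U)-\Phi(T_\theta U)}\prod_j(1-\theta+\theta\lambda_j)\Big]\le1.\tag{3.3}$$
By the convexity assumption,
$$\Phi(T_\theta U)\le(1-\theta)\Phi(U)+\theta\Phi(U')-\tfrac12\theta(1-\theta)|Q(U'-U)|^2.$$
Together with (3.2), this shows that the random variable in (3.3) is at least $\exp\{\theta R_\theta-\theta\log r(U')\}$, where
$$R_\theta=\frac{1-\theta}2|Q(U'-U)|^2+\sum_j\Big(\frac{\log(1-\theta+\theta\lambda_j)}\theta-\log\lambda_j\Big)\ge0.$$
Jensen's inequality gives $\mathbf ER_\theta\le H$. Let $\theta\to0$ and apply Fatou's lemma. ∎

**Remark 3.2.** On the first $k$ coordinates one may use the Brenier map instead, taking $\lambda_1,\dots,\lambda_k$ to be the eigenvalues of its almost everywhere derivative. The Jacobian equation and the change of variables inequality for gradients of convex functions [15] give (3.2) and (3.3) again. So (b) holds, and (a) holds for $j\ge k$. In addition, the first $k$ coordinates are optimally coupled for the quadratic Wasserstein distance $W_2$.

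**Corollary 3.3.** *For every perturbation of a log-concave pair $(X,Y)$,*
$$|I'-I|\le2\sqrt{2nH}+2H.$$

*Proof.* Apply Lemma 3.1 to $U=(X,Y)$ with $Q=0$. By (3.1),
$$h(Y'|X')-h(Y|X)=\sum_{j>m}\mathbf E\log\lambda_j=:nx.$$
Jensen's inequality and (b) give $e^x-1-x\le H/n$. Since $e^x-1-x\ge x^2/(2+|x|)$, we obtain $n|x|\le\sqrt{2nH}+H$. The same argument without $X$ bounds $|h(Y')-h(Y)|$. Finally, $I=h(Y)-h(Y|X)$. ∎

## 4. Stability along the heat flow

Let $G$ be a standard Gaussian vector in $\mathbb R^n$, independent of $(X,Y)$, and put $Y_u=Y+\sqrt u\,G$. Observing $Y_u$ for decreasing $u$ is a form of Eldan's stochastic localization [9]. The Fisher information and the minimum mean square error are
$$J(u)=u^{-1}\|\mathbf E(G\mid Y_u)\|^2,\qquad e(u)=\|Y-\mathbf E(Y\mid Y_u)\|^2.$$
The function $J$ is nonincreasing, and $e$ is nondecreasing. For any $Y$ with finite second moment and finite entropy, de Bruijn's identity and the I-MMSE formula [11] state that
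$$A(s):=h(Y_s)-h(Y)=\frac12\int_0^sJ(u)\,du,$$
$$B(t):=h(Y_t)-h(\sqrt t\,G)=\frac12\int_t^\infty\frac{e(u)}{u^2}\,du.$$

Write $J_X,e_X,A_X,B_X$ for the same quantities with $X$ added to every conditioning. They satisfy the same identities. Put
$$d(u)=u\big(J_X(u)-J(u)\big)=\|\mathbf E(G\mid X,Y_u)-\mathbf E(G\mid Y_u)\|^2.$$
For $0<s\le t$, it follows that
$$M(s,t):=I(X;Y_s)-I(X;Y_t)=\frac12\int_s^t\frac{d(u)}u\,du,$$
and
$$I=\big[A_X(s)-A(s)\big]+M(s,t)+\big[B(t)-B_X(t)\big].\tag{4.1}$$
The two brackets equal $I-I(X;Y_s)$ and $I(X;Y_t)$, so all three terms are nonnegative.

These identities also hold for perturbations. In the rest of this section, $(X,Y)$ is log-concave and $(X',Y')$ is a perturbation of cost $H$.

**Proposition 4.1.** *For every $u>0$, $\;|\sqrt{d'(u)}-\sqrt{d(u)}|\le\sqrt{2H}$.*

*Proof.* Order the variables as $U=(Y_u,X,G)$. The density of $U$ at $(z,x,g)$ is proportional to $f(x,z-\sqrt u\,g)e^{-|g|^2/2}$. So Lemma 3.1 applies, with $Q$ the projection onto $g$. The vector built in the same way from $(X',Y')$ is a perturbation of cost $H$. Realize it as $T(U)=(Y'_u,X',G')$. Then $\|G-G'\|^2\le2H$.

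The operator $\Pi=\mathbf E(\,\cdot\mid Y_u,X)-\mathbf E(\,\cdot\mid Y_u)$ is an orthogonal projection. By (a), it is unchanged when $Y_u,X$ are replaced by $Y_u',X'$. Hence $d(u)=\|\Pi G\|^2$ and $d'(u)=\|\Pi G'\|^2$, and the triangle inequality finishes the proof. ∎

If $X$ is placed first, one coupling controls all noise levels at once.

**Proposition 4.2.** *We have*
$$\int_0^\infty\Big(\sqrt{J_X'(u)}-\sqrt{J_X(u)}\Big)^2du\le2H,\qquad \int_0^\infty\Big(\sqrt{e_X'(u)}-\sqrt{e_X(u)}\Big)^2\frac{du}{u^2}\le8H.$$
*The same inequalities hold for $J$ and $e$.*

*Proof.* Fix $u_0>0$ and $N\ge1$. Put $\delta=u_0/N$ and $u_k=(N-k)\delta$. Let $G_1,\dots,G_N$ be independent standard Gaussian vectors, independent of $(X,Y)$, and set
$$Z_k=Y+\sqrt\delta\sum_{l>k}G_l.$$
Thus $(X,Y,Z_k)$ has the law of $(X,Y,Y_{u_k})$.

Apply Lemma 3.1 to $U=(X,Z_0,G_1,\dots,G_N)$, with $Q$ the projection onto the Gaussian variables. We obtain a coupling with the primed system such that
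$$\sum_k\varepsilon_k^2\le2H,\qquad\text{where }\varepsilon_k=\|G_k-G_k'\|.\tag{4.2}$$
The two systems share the $\sigma$-fields
$$\mathcal F_k=\sigma(X,Z_0,G_1,\dots,G_k)=\sigma(X,Z_k,G_1,\dots,G_k).$$

The vectors $G_1,\dots,G_k$ are independent of $(X,Y,G_{k+1},\dots,G_N)$. Using this and the symmetry of the Gaussian summands, we find
$$\|\mathbf E(G_k\mid\mathcal F_{k-1})\|^2=\delta J_X(u_{k-1}),$$
$$\Big\|\sqrt\delta\sum_{l>k}\big(G_l-\mathbf E(G_l\mid\mathcal F_k)\big)\Big\|^2=e_X(u_k).$$
The same formulas hold with primes. Consequently,
$$\sqrt\delta\,\Big|\sqrt{J_X'(u_{k-1})}-\sqrt{J_X(u_{k-1})}\Big|\le\varepsilon_k,\tag{4.3}$$
$$\Big|\sqrt{e_X'(u_k)}-\sqrt{e_X(u_k)}\Big|\le\sqrt\delta\sum_{l>k}\varepsilon_l.\tag{4.4}$$

By (4.2) and (4.3), a Riemann sum for the first integral over $(0,u_0)$ is at most $2H$.

For the second integral, let $\psi=\varepsilon_l/\sqrt\delta$ on $(u_l,u_{l-1})$, so that $\int\psi^2\le2H$. For $u\in(u_k,u_{k-1})$, the right side of (4.4) is at most $\int_0^u\psi$. Hardy's inequality gives
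$$\sum_{k=1}^N\int_{u_k}^{u_{k-1}}\Big(\sqrt{e_X'(u_k)}-\sqrt{e_X(u_k)}\Big)^2\frac{du}{u^2}\le\int_0^{u_0}\Big(\frac1u\int_0^u\psi\Big)^2du\le8H.$$

Monotone functions are continuous almost everywhere. We may therefore let $N\to\infty$ by Fatou's lemma, and then let $u_0\to\infty$. For $J$ and $e$, omit $X$ throughout. ∎

The triangle inequality in $L^2$, applied to the integral formulas for $A$, $B$ and $M$, now gives the following.

**Corollary 4.3.** *We have $|\sqrt{q'}-\sqrt q|\le\kappa\sqrt H$, and hence*
$$|q'-q|\le2\kappa\sqrt{qH}+\kappa^2H,$$
*in each of these cases:*

- *$q=A(s)$ or $A_X(s)$, with $\kappa=1$;*
- *$q=B(t)$ or $B_X(t)$, with $\kappa=2$;*
- *$q=M(s,t)$, with $\kappa=\sqrt{\log(t/s)}$.*

## 5. Entropy gained from a small noise

To use (4.1), we need a noise level $s$ at which $A(s)$ is at most of order $I$. Call $Y$ isotropic if it is centered with identity covariance. We use two known results.

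The first is the Kannan–Lovász–Simonovits inequality, proved by Bizeul, Klartag and Lehec [2, Theorem 1.1] and by Song and Zhang [18]. There is a universal constant $K$ such that every isotropic log-concave $Y$ satisfies
$$\operatorname{Var}g(Y)\le K\,\mathbf E|\nabla g(Y)|^2\tag{5.1}$$
for all locally Lipschitz $g$ with $g(Y)\in L^2$.

The second is due to Courtade, Fathi and Pananjady [7, Theorem 4.1]. If $Y$ is isotropic and satisfies (5.1), and $\bar Y$ is the average of $k$ independent copies of $Y$, then
$$W_2(\sqrt k\,\bar Y,G)^2\le(K-1)n/k.\tag{5.2}$$

**Lemma 5.1.** *If $Y$ is isotropic and log-concave, then $A(s)\le Cns^{1/4}$ for $0<s\le1$.*

*Proof.* Fix $0<u\le1$, and let $e^{-W}$ be the density of $Y_u$. The function $W$ is smooth and convex, and $\nabla^2W\le u^{-1}\mathrm{Id}$.

By (5.2), we may couple $\bar Y$ with a standard Gaussian vector $\Gamma$ so that $R=\Gamma-\sqrt k\,\bar Y$ satisfies $\|R\|^2\le Kn/k$. Take this pair independent of $Y_u$. Put $\eta=\sqrt{uk}$ and
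$$P_0=\frac{Y_u}{1+\eta},\qquad P_1=\frac{Y_u+\eta\bar Y}{1+\eta},\qquad P_2=\frac{Y_u+\sqrt u\,\Gamma}{1+\eta}.$$

By convexity, $\mathbf EW(\bar Y)\le\mathbf EW(Y)\le\mathbf EW(Y_u)=h(Y_u)$. It follows that $\mathbf EW(P_1)\le h(Y_u)$.

Since $R$ is centered and independent of $P_0$, convexity and the Hessian bound give
$$\mathbf EW(P_2)-\mathbf EW(P_1)\le\frac{\sqrt u}{1+\eta}\,\mathbf E\langle\nabla W(P_2)-\nabla W(P_0),R\rangle\le\|\Gamma\|\,\|R\|\le n\sqrt{K/k}.$$

Relative entropy is nonnegative, so $h(P_2)\le\mathbf EW(P_2)$. Also $h(P_2)=h(Y_{2u})-n\log(1+\eta)$. Therefore
$$h(Y_{2u})-h(Y_u)\le n\sqrt{uk}+n\sqrt{K/k}.$$
With $k=\lceil u^{-1/2}\rceil$, the right side is at most $Cnu^{1/4}$. Sum over $u=s/2,s/4,\dots$. ∎

The constant $K$ enters Theorems 1.1 and 1.2 only through the choice of $s$, and so only inside a logarithm. Any bound on $K$ that is polynomial in $n$ would give these theorems with an additional $\log n$ in the logarithmic factor.

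## 6. Proofs of Theorems 1.1 and 1.2

Both theorems come from the following stability property of mutual information.

**Theorem 6.1.** *Let $(X,Y)$ be log-concave, with $v$ and $L$ as in Theorem 1.2. Every perturbation of cost $H$ satisfies*
$$|I'-I|\le C\big(\sqrt{vH}+LH\big).$$

*Proof.* If $I\ge n$, then $v\ge n\log2$, and Corollary 3.3 applies.

Suppose that $I<n$. Mutual information and cost are unchanged by invertible affine maps of $Y$, so we may assume that $Y$ is isotropic. Choose
$$s=(I/n)^4,\qquad t=n/I,\qquad\ell=\log(t/s)=5\log(n/I).$$

By Lemma 5.1, $A(s)\le CI$. The three terms of (4.1) are nonnegative, so
$$A_X(s)\le A(s)+I\le CI,\qquad M(s,t)\le I.$$
Since $e(u)\le n$, we also have
$$B_X(t)\le B(t)\le\frac n{2t}=\frac I2.$$

Write (4.1) for both pairs, subtract, and apply Corollary 4.3 to each of the five quantities. This gives
$$|I'-I|\le C(1+\sqrt\ell)\sqrt{IH}+(10+\ell)H.$$
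For $I<n$ we have $1+\ell\le C\log(1+n/I)\le CL$, which proves the claim. ∎

By (2.1), the same bound holds for $|\mathbf E\,i(X',Y')-I|$, with a larger constant. Lemma 2.1 now gives Theorems 1.1 and 1.2.

## 7. Proofs of Theorems 1.3 and 1.4

**Proof of Theorem 1.3.** After an affine change of variables, the two summands are a log-concave vector $V$ with density $p$ and a standard Gaussian vector $G$ with density $\gamma$. Let $e^{-W}$ be the density of $V+G$, so that $0\le\nabla^2W\le\mathrm{Id}$. We use the notation of Section 4 with $V$ in place of $Y$.

There are two cases, according to which summand is the signal.

- If the signal is $G$, the information density is $\xi(x,g)=W(x+g)+\log p(x)$, evaluated at $(V,G)$. Its mean is $I=q:=A(1)$.
- If the signal is $V$, it is $\xi(x,g)=W(x+g)+\log\gamma(g)$. Its mean is $I=q:=B(1)$.

In both cases, the Hessian of $\xi$ in $g$ has operator norm at most $1$.

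Let $(V',G')$ be a perturbation of $(V,G)$ of cost $H$, coupled by Lemma 3.1 in this order. Then $V'$ is a function of $V$, hence independent of $G$, and $\|G-G'\|^2\le2H$. Taylor's formula gives
$$|\mathbf E\xi(V',G')-\mathbf E\xi(V',G)|\le\sqrt{2H}\,\|\nabla_g\xi(V',G)\|+H.\tag{7.1}$$

Put $S=V'+G$, and let $q'$ be computed from $V'$. The costs of $V'$ and $S$ satisfy $0\le H_S\le H_V\le H$. In the two cases, $\mathbf E\xi(V',G)$ equals $q'+H_S-H_V$ and $q'+H_S$, respectively. Hence
$$|\mathbf E\xi(V',G)-q'|\le H.\tag{7.2}$$

It remains to bound the gradient in (7.1). We have $\nabla W(y)=\mathbf E(G\mid V+G=y)$. The conditional law of $G$ given $V+G=y$ satisfies the hypothesis of Lemma 3.1 with $Q=\mathrm{Id}$. The conditional law of $G$ given $S=y$ is a perturbation of it, of some cost $H_y$. So their means differ by at most $\sqrt{2H_y}$. By the chain rule for relative entropy, the average of $H_y$ over the law of $S$ is $H_V-H_S\le H$. Thus
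$$\|\nabla W(S)-\mathbf E(G\mid S)\|\le\sqrt{2H}.$$

By monotonicity of $J'$ and $e'$,
$$\|\mathbf E(G\mid S)\|^2=J'(1)\le2A'(1),\qquad\|G-\mathbf E(G\mid S)\|^2=e'(1)\le2B'(1).$$
The gradient $\nabla_g\xi(V',G)$ equals $\nabla W(S)$ in the first case and $\nabla W(S)-G$ in the second. In both cases its norm is at most $\sqrt{2q'}+\sqrt{2H}$.

Corollary 4.3 gives $\sqrt{q'}\le\sqrt I+2\sqrt H$ and $|q'-I|\le4\sqrt{IH}+4H$. Combining these with (7.1) and (7.2),
$$|\mathbf E\xi(V',G')-I|\le6\sqrt{IH}+12H.$$
Lemma 2.1 completes the proof. ∎

**Proof of Theorem 1.4.** We may assume that $Y$ is isotropic. Let $j_u$ be the logarithm of the density of $Y_u$ with respect to $N(0,(1+u)\mathrm{Id})$. Let $D(u)=\mathbf Ej_u(Y_u)$ be the corresponding relative entropy, and write $D=D(0)$. We must show that $\operatorname{Var}j_0(Y)\le CD$.

The relative Fisher information is
$$\mathcal J(u)=\|\nabla j_u(Y_u)\|^2=\Big\|\frac{\mathbf E(G\mid Y_u)}{\sqrt u}-\frac{Y_u}{1+u}\Big\|^2.$$
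By de Bruijn's identity,
$$F:=D(0)-D(1)=\frac12\int_0^1\mathcal J(u)\,du\le D.$$
The function $\mathcal J$ is nonincreasing. Indeed, after rescaling, $(1+u)\mathcal J(u)$ is the relative Fisher information along the Ornstein–Uhlenbeck flow, which decreases [5]. Hence $\mathcal J(1)\le2D$.

Let $Y'$ be the perturbation with $r=1+\varepsilon\varphi$, where $\varphi$ is bounded and centered, $\|\varphi\|=1$, and $\varepsilon>0$ is small. Then $H\le\varepsilon^2$. Define $D'(u)$, $\mathcal J'$ and $F'$ using the same Gaussian reference measures. Then $F'=\frac12\int_0^1\mathcal J'(u)\,du$, and
$$D'(u)-D(u)=\varepsilon\,\mathbf E\,j_u(Y_u)\varphi(Y)+O(\varepsilon^2),\tag{7.3}$$
the remainder being the cost of $Y_u'$.

We first treat $u=1$. Applying (5.1) to $Y_1/\sqrt2$ gives $\operatorname{Var}j_1(Y_1)\le2K\mathcal J(1)\le4KD$. Thus
$$|D'(1)-D(1)|\le C\varepsilon\sqrt D+O(\varepsilon^2).\tag{7.4}$$

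Next we compare $F$ and $F'$. Peyre's inequality [16] states that
$$W_2(\mu,\nu)\le2\sup\Big\{\int g\,d(\nu-\mu):\int|\nabla g|^2d\mu\le1\Big\}.$$
Together with (5.1), it gives
$$w:=W_2(Y_1,Y_1')\le W_2(Y,Y')\le2\sqrt K\,\varepsilon.$$

Use the coupling from Proposition 4.2 with $X$ omitted and $u_0=1$, taking the Brenier map on $Z_0$ as in Remark 3.2. By (4.2), for every $k$,
$$\|Z_k-Z_k'\|\le w+\sqrt\delta\sum_l\varepsilon_l\le w+\sqrt{2H}.$$
The random vector
$$\delta^{-1/2}\,\mathbf E(G_k\mid\mathcal F_{k-1})-\frac{Z_{k-1}}{1+u_{k-1}}$$
has squared norm $\mathcal J(u_{k-1})$, and likewise with primes. Therefore
$$\Big|\sqrt{\mathcal J'(u_{k-1})}-\sqrt{\mathcal J(u_{k-1})}\Big|\le\frac{\varepsilon_k}{\sqrt\delta}+w+\sqrt{2H}.$$

Passing to the limit as in Proposition 4.2, the distance between $\sqrt{\mathcal J'}$ and $\sqrt{\mathcal J}$ in $L^2(0,1)$ is at most $w+2\sqrt{2H}\le C\varepsilon$. Since $F\le D$, it follows that
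$$|F'-F|\le C\varepsilon\sqrt D+O(\varepsilon^2).\tag{7.5}$$

Add (7.4) and (7.5), use (7.3) at $u=0$, and let $\varepsilon\to0$. We obtain $|\mathbf E\,j_0(Y)\varphi(Y)|\le C\sqrt D$. Taking the supremum over $\varphi$ proves the theorem. ∎

## References

[1] J. Backhoff Veraguas, M. Beiglböck, Y. Lin and A. Zalashko. Causal transport in discrete time and applications. arXiv:1606.04062.

[2] P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the Kannan–Lovász–Simonovits conjecture. arXiv:2610.05474.

[3] S. Bobkov and M. Madiman. Concentration of the information in data with log-concave distributions. *Ann. Probab.* 39 (2011), 1528–1543.

[4] V. Bogachev, A. Kolesnikov and K. Medvedev. Triangular transformations of measures. *Sb. Math.* 196 (2005).

[5] D. Bakry, I. Gentil and M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.

[6] D. Cordero-Erausquin. Some applications of mass transport to Gaussian-type inequalities. *Arch. Ration. Mech. Anal.* 161 (2002).

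[7] T. Courtade, M. Fathi and A. Pananjady. Existence of Stein kernels under a spectral gap, and discrepancy bounds. arXiv:1703.07707.

[8] T. Cover and S. Pombra. Gaussian feedback capacity. *IEEE Trans. Inform. Theory* 35 (1989).

[9] R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23 (2013).

[10] M. Fradelizi, M. Madiman and L. Wang. Optimal concentration of information content for log-concave densities. arXiv:1508.04093.

[11] D. Guo, S. Shamai and S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* 51 (2005).

[12] Y.-P. Hsieh and V. Cevher. Dimension-free information concentration via exp-concavity. arXiv:1802.09301.

[13] H. Knothe. Contributions to the theory of convex bodies. *Michigan Math. J.* 4 (1957).

[14] K. Marton. A simple proof of the blowing-up lemma. *IEEE Trans. Inform. Theory* 32 (1986).

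[15] R. McCann. A convexity principle for interacting gases. *Adv. Math.* 128 (1997).

[16] R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. *ESAIM Control Optim. Calc. Var.* 24 (2018).

[17] M. S. Pinsker. The information stability of Gaussian random variables and processes. *Dokl. Akad. Nauk SSSR* 133 (1960), 28–30.

[18] Song and Zhang. An $O(1)$ bound for the KLS constant. arXiv:2610.01447.

[19] M. Talagrand. Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* 6 (1996).
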